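\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DL}{\textsl{DL-Lite}}
\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\FOL}{\mathrm{FO}(<)}
\newcommand{\FOE}{\mathrm{FO}(<,\equiv)}
\newcommand{\FOR}{\mathrm{FO}(\mathrm{RPR})}
\newcommand{\NCo}{\mathrm{NC}^1}
\newcommand{\coNP}{\textup{\textsc{coNP}}}
\newcommand{\PSpace}{\textup{\textsc{PSpace}}}
\newcommand{\core}{\textit{core}}
\newcommand{\krom}{\textit{krom}}
\newcommand{\horn}{\textit{horn}}
\newcommand{\hornp}{\textit{horn}^+}
\newcommand{\bool}{\textit{bool}}
\newcommand{\gbool}{\textit{g-bool}}
\newcommand{\nx}{{\scriptstyle\bigcirc}}
\newcommand{\NF}{\nx_F}
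\newcommand{\NP}{\nx_P}
\newcommand{\BF}{\Box_F}
\newcommand{\BP}{\Box_P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\TO}{\mathcal O}
\newcommand{\SA}{\mathfrak S_\A}
\newcommand{\CA}{\mathfrak C_\A}
\newcommand{\lang}{\mathcal L}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\tem}{\mathsf{tem}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\beam}{\boldsymbol b}
\newcommand{\rod}{\boldsymbol r}
\newcommand{\new}[1]{\fbox{#1}}
\newcommand{\und}{\new{undec.}}
\allowdisplaybreaks

\title{A Complete Classification of Two-Dimensional Temporal Ontology-Mediated Queries by First-Order Rewritability and Data Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artale, Kontchakov, Kovtunova, Ryzhikov, Wolter and Zakharyaschev combined \DL{} with linear temporal logic over $(\Z,<)$ and found classes of ontology-mediated atomic and positive instance queries that are rewritable into $\FOL$, $\FOE$ or $\FOR$. We extend their rewritability theorems and complete their classification, with matching upper and lower bounds for data complexity.

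There are three parts. First, we settle the case of Krom role inclusions. With the next-time operators, answering atomic queries is $\FOE$-rewritable or \coNP-complete, depending on the concept inclusions. With the box operators it is undecidable. Second, for Horn ontologies we extend rewritability from instance queries to all positive two-sorted queries, which include conjunctive queries and allow universal quantification over time. The target language stays the same except in two fragments, where unrooted queries need congruence predicates. Third, with disjunctive concept inclusions and Horn role inclusions, answering instance queries is \PSpace-complete and answering conjunctive queries is undecidable.
\end{abstract}

\section{Introduction}

In ontology-based data access \citep{CDLLR07}, a user poses a query $\varphi$ in the vocabulary of an ontology $\TO$ and receives the answers that hold in all models of $\TO$ and the data. A database system can answer the \emph{ontology-mediated query} (OMQ) $(\TO,\varphi)$ if the OMQ can be rewritten into a first-order formula over the data alone.

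For timestamped data, \citet{Source} introduced a hierarchy of ontology languages $\DL^{\mathsf o}_{\mathsf c/\mathsf r}$. Here $\mathsf c$ and $\mathsf r$ give the clausal form of the concept and role inclusions (CIs and RIs), and $\mathsf o$ lists the available operators of linear temporal logic \LTL. Their main result identifies fragments in which all atomic queries (OMAQs), or all positive instance queries (OMPIQs), can be rewritten into one of three languages. These are $\FOL$, its extension $\FOE$ with congruence predicates, and its extension $\FOR$ with relational primitive recursion. The first two give data complexity $\mathrm{AC}^0$ and the third gives $\NCo$.

That result leaves three gaps, which we illustrate with a maintenance log. First, instance queries are tree-shaped. They do not include the conjunctive query (CQ)
\[
\exists y,z,s\,\bigl(\mathsf{inspectedBy}(x,y,t)\wedge s<t\wedge\mathsf{repairedBy}(x,z,s)\wedge\mathsf{worksWith}(y,z,s)\bigr),
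\]
which asks for inspections of a machine by a former colleague of its repairer. Second, the axiom $\mathsf{reportedTo}\sqsubseteq\Diamond_F\,\mathsf{repairedBy}$ is expressed by Krom (binary, possibly disjunctive) RIs, for which rewritability was left open. Third, for instance queries under disjunctive CIs such as $\top\sqsubseteq\mathsf{Idle}\sqcup\mathsf{Busy}$, only \coNP-hardness was known. The first two gaps are among the open problems listed by \citet[Section~8]{Source}.

This article closes all three. A \emph{positive query} is built from data, equality and order atoms using $\wedge$, $\vee$, existential quantifiers over objects, and both quantifiers over time. It is \emph{rooted} if every quantified object is reached by roles from an answer variable. Every CQ is a positive query, and every instance query is a rooted one.

\medskip\noindent\textbf{Theorem A.}
\emph{All positive queries mediated by Horn ontologies are $\FOR$-rewritable. They are $\FOE$-rewritable in every Horn fragment whose OMPIQs are. They are $\FOL$-rewritable in every Horn fragment whose OMPIQs are, provided that the query is rooted or the CIs are core. Without this proviso, the last claim fails for a CQ with one atom.}

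\medskip
For Krom RIs, the outcome depends on the temporal operators.

\medskip\noindent\textbf{Theorem B.}
\emph{All $\DL^{\nx}_{\krom/\krom}$ OMAQs are $\FOE$-rewritable. Answering $\DL^{\nx}_{\horn/\krom}$ and $\DL^{\nx}_{\bool/\krom}$ OMAQs is \coNP-complete for data complexity.}

\medskip\noindent\textbf{Theorem C.}
\emph{Each of $\DL^{\Box}_{\core/\krom}$ and $\DL^{\Box}_{\core/\gbool}$ contains a fixed ontology for which consistency and OMAQ answering are undecidable.}

\medskip
Theorem~C answers all three questions that \citet{Source} ask about Krom RIs. Theorem~B shows that the $\FOE$-rewritability they ask about does hold without boxes. For disjunctive CIs, we obtain the following.

\medskip\noindent\textbf{Theorem D.}
\emph{With Krom or Boolean CIs and Horn RIs, answering concept OMPIQs is \PSpace-complete for data complexity, and answering CQs is undecidable. With Krom RIs, both problems are undecidable.}

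\medskip
The full classification is given in Table~\ref{tab} (Section~\ref{sec:queries}). Our upper bounds rest on three reductions.
\begin{description}
\item[(pairs)] A set of literals conflicts with a set of binary clauses only if two of the literals already do. This reduces consistency under box-free Krom RIs to regular conditions on single timelines, which share one global timeline.
\item[(interpretation)] For Horn ontologies, a positive query can be evaluated in a forest of bounded depth. This forest is first-order interpretable in the named part of the canonical model.
\item[(profiles)] Under disjunctive CIs, an instance query only constrains anonymous objects of bounded depth. Their effect on a named individual is a regular condition on its timeline.
\end{description}

Sections~\ref{sec:logics} and~\ref{sec:queries} give the definitions. Section~\ref{sec:cons} studies consistency and proves Theorem~C. Theorems~B, A and~D are proved in Sections~\ref{sec:krom}, \ref{sec:horn} and~\ref{sec:disj}, respectively.

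\subsection{Related Work}

The closest work is that of \citet{Source}, which builds on the one-dimensional case \citep{AIJ21}. We use their beams, rods and canonical models. Their rewritings of Horn OMPIQs are the base case of our proof of Theorem~A, and our treatment of time points outside the data generalises their phantom formulas.

\citet{TQL} rewrote two-sorted CQs into unions of CQs for \textsl{TQL}, a sublanguage of $\DL^\Box_{\horn/\hornp}$. Their proof also uses monotonicity in time and bounded parts of the canonical model. Example~\ref{ex:parity} shows that their theorem does not extend to the whole fragment. CQs combined by \LTL{} operators over atemporal \DL{} ontologies are studied by \citet{BT20}.

\citet{KR20} and \citet{Source} decide consistency in $\DL^\nx_{\bool/\krom}$ by translation to one-variable first-order \LTL. Our Lemma~\ref{lem:global} develops their observation that an RI $\top\sqsubseteq S_1\sqcup S_2$ acts as a global constraint on domains and ranges. Undecidability is known for Boolean RIs with next-time operators \citep{KR20,Source} and for several temporal \DL{} logics with number restrictions \citep{Cookbook}. A decidable logic with non-Horn RIs and restricted temporalised roles is given by \citet{DL23}.

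Two devices in our proof of Theorem~C come from the study of clausal \LTL{} by \citet{LPAR13}: expressing `sometime' by Krom clauses, and using a box to test whether several sets cover the timeline. Laying out a tape along a rigid role is a standard method for products of logics \citep{GKWZ}, and \PSpace{} data complexity with rigid roles also arises in temporal $\mathcal{EL}$ \citep{GJK16}. Reduction \textbf{(pairs)} uses the classical majority argument \citep{BP75}.

\section{Temporal \DL{} Logics}\label{sec:logics}

We recall the languages of \citet{Source}. A \emph{role} $S$ is a role name $P$ or its inverse $P^-$. A \emph{basic concept} $B$ is a concept name $A$ or an expression $\exists S$. Prefixing these by any sequence of $\BF$, $\BP$, $\NF$, $\NP$ gives \emph{temporalised} roles and concepts. A CI or RI has the form
\[
\vartheta_1\sqcap\dots\sqcap\vartheta_k\ \sqsubseteq\ \vartheta_{k+1}\sqcup\dots\sqcup\vartheta_{k+m},
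\]
where all $\vartheta_i$ are temporalised concepts or all are temporalised roles. An empty left-hand side is written $\top$ and an empty right-hand side $\bot$. Every inclusion is $\bool$. It is $\gbool$ if $k\ge1$, $\horn$ if $m\le1$, $\krom$ if $k+m\le2$, and $\core$ if it is both $\horn$ and $\krom$. It is $\hornp$ if it is $\horn$ and has no temporal operators on the left.

A $\DL^{\mathsf o}_{\mathsf c/\mathsf r}$ \emph{ontology} $\TO=\T\cup\R$ consists of a finite set $\T$ of CIs of form $\mathsf c\in\{\core,\krom,\horn,\bool\}$ and a finite set $\R$ of RIs of any one form $\mathsf r$. It uses only the future and past operators indicated by $\mathsf o\in\{\Box,\nx,\Box\nx\}$. We assume that $\R$ is closed under inverting all roles in an RI. We speak of \emph{Horn RIs} if $\mathsf r\in\{\core,\hornp,\horn\}$, and of a \emph{Horn ontology} if, in addition, $\mathsf c\in\{\core,\horn\}$.

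For $\mathsf r\in\{\core,\hornp,\horn\}$ we require $k\ge1$ in every RI. This convention is implicit in the model constructions of \citet{Source}, which leave most pairs of objects unconnected. An RI $\top\sqsubseteq S$ thus counts as $\krom$.

An \emph{ABox} $\A$ is a finite non-empty set of assertions $A(a,n)$ and $P(a,b,n)$, with timestamps $n$ written in unary. We identify $P^-(b,a,n)$ with $P(a,b,n)$. The set of individuals of $\A$ is $\ind(\A)$, and $\tem(\A)$ is the interval between its least timestamp $\min\A=0$ and its greatest timestamp $\max\A$.

An \emph{interpretation} $\I$ has a single domain and gives extensions to concept and role names at every $n\in\Z$. Individual names are rigid, and distinct names may denote the same object. At time $n$, $\NF\vartheta$ holds if $\vartheta$ holds at $n+1$, and $\BF\vartheta$ holds if $\vartheta$ holds at all $m>n$. The past operators are symmetric, so $\BF\BP$ means `at all times'. We write $\nx^k$ for a shift by $k\in\Z$. A \emph{model} of $(\TO,\A)$ satisfies $\A$, and satisfies every inclusion of $\TO$ at all times.

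Fix $\TO$ and consider only the names that occur in it. Assertions with other names matter only through $\ind(\A)$ and $\tem(\A)$. A \emph{beam} is a set of pairs $(B,n)$ that, read as a valuation of the basic concepts over $\Z$, satisfies all CIs. A \emph{rod} is a set of pairs $(S,n)$ that satisfies all RIs. For a set $\rod$ of pairs $(S,n)$ and a beam $\beam$, put
\[
\rod^-=\{(S^-,n)\mid(S,n)\in\rod\},\qquad \out(\beam)=\{(S,n)\mid(\exists S,n)\in\beam\}.
\]
If $\rod$ is a rod, then so is $\rod^-$. In a model of $\TO$, every object $u$ has a beam $\beam_u$ and every pair has a rod $\rod_{u,v}$, and
\begin{equation}\label{eq:assemble}
\rod_{v,u}=\rod_{u,v}^-,\qquad \out(\beam_u)=\textstyle\bigcup_v\rod_{u,v}.
\end{equation}
Conversely, any beams and rods that satisfy \eqref{eq:assemble} on a non-empty domain define a model of $\TO$. We also write
\[
\A_{a,b}=\{(S,n)\mid S(a,b,n)\in\A\},\qquad
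\A_a=\{(A,n)\mid A(a,n)\in\A\}\cup\{(\exists S,n)\mid (S,n)\in\textstyle\bigcup_b\A_{a,b}\}.
\]

\section{Ontology-Mediated Atomic, Instance and Positive Queries}\label{sec:queries}

A \emph{positive query} is a two-sorted formula built from atoms $A(x,t)$, $P(x,y,t)$, $x=y$, $t<t'$ and $t=t'$ using $\wedge$, $\vee$, $\exists x$, $\exists t$ and $\forall t$. Time quantifiers range over $\Z$. A \emph{CQ} uses only $\wedge$ and $\exists$. A positive query is \emph{rooted} if all its object quantifiers have the form $\exists y\,(S(x,y,t)\wedge\psi)$ with $x$ and $y$ distinct variables. A tuple $(\bar a,\bar\ell)$ from $\ind(\A)$ and $\tem(\A)$ is a \emph{certain answer} to $(\TO,\varphi)$ over $\A$ if $\varphi(\bar a,\bar\ell)$ holds in all models of $(\TO,\A)$. By adding trivial inclusions, we can assume that all names in $\varphi$ occur in $\TO$.

\emph{Positive temporal concepts} $\varkappa$ are built from $\top$ and concept names using $\exists S.\varkappa$, $\sqcap$, $\sqcup$, the future and past versions of $\nx$, $\Diamond$ and $\Box$, and strict `until' and `since'. \emph{Positive temporal roles} $\varrho$ are built from roles by the same operators except $\exists S$. We call $(\TO,\varkappa)$ a \emph{concept OMPIQ} and $(\TO,\varrho)$ a \emph{role OMPIQ}. An \emph{OMAQ} is $(\TO,B)$ or $(\TO,S)$. The negation of an order atom is a disjunction of order and equality atoms, so all these queries translate into rooted positive queries.

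Let $\SA$ be the structure with sorts $\ind(\A)$ and $\tem(\A)$, the assertions of $\A$, equality, and the order $<$. An \emph{$\lang$-rewriting} of an OMQ is an $\lang$-formula that defines its certain answers in $\SA$, for every $\A$. The language $\FOE$ adds the predicates $t\equiv0\pmod p$ to $\FOL$. The language $\FOR$ allows simultaneous definitions of relations $Q_i(\bar z,t)$ in terms of their values at $t-1$ \citep{CL90}. In particular, it can describe the run of a deterministic finite automaton, and it subsumes $\FOE$.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.3}\setlength{\fboxsep}{1.5pt}\setlength{\tabcolsep}{4pt}
\begin{tabular}{llcccc}\toprule
 & & & role & concept & CQs and\\[-4pt]
$\mathsf o$ & $\mathsf c/\mathsf r$ & OMAQs & OMPIQs & OMPIQs & positive queries\\\midrule
$\Box$ & $\core/\{\core,\hornp\}$ & $\FOL$ & $\FOL$ & $\FOL$ & \new{$\FOL$}\\
 & $\horn/\{\core,\hornp\}$ & $\FOL$ & $\FOL$ & $\FOL$ & \new{$\FOE$}$^\dagger$\\
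 & $\core/\horn$ & $\FOE$ & $\FOE$ & $\FOE$ & \new{$\FOE$}\\
 & $\horn/\horn$ & $\FOR$ & $\FOR$ & $\FOR$ & \new{$\FOR$}\\
 & $\{\krom,\bool\}/\{\core,\hornp\}$ & $\FOL$ & $\FOL$ & \new{\PSpace} & \und\\
 & $\krom/\horn$ & $\FOE$ & $\FOE$ & \new{\PSpace} & \und\\
 & $\bool/\horn$ & $\FOR$ & $\FOR$ & \new{\PSpace} & \und\\
 & $*/\{\krom,\gbool,\bool\}$ & \und & \und & \und & \und\\\midrule
$\nx$, $\Box\nx$ & $\core/\core$ & $\FOE$ & $\FOE$ & $\FOE$ & \new{$\FOE$}\\
 & other Horn fragments & $\FOR$ & $\FOR$ & $\FOR$ & \new{$\FOR$}\\
 & $\krom/\core$ & $\FOE$ & $\FOE$ & \new{\PSpace} & \und\\
 & all others with Horn RIs & $\FOR$ & $\FOR$ & \new{\PSpace} & \und\\
 & $*/\{\gbool,\bool\}$ & undec. & undec. & undec. & undec.\\\midrule
$\nx$ & $\{\core,\krom\}/\krom$ & \new{$\FOE$} & \new{$\FOR$} & \und & \und\\
 & $\{\horn,\bool\}/\krom$ & \new{\coNP} & \new{\coNP} & \und & \und\\\midrule
$\Box\nx$ & $*/\krom$ & \und & \und & \und & \und\\\bottomrule
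\end{tabular}
\caption{Rewritability and data complexity for $\DL^{\mathsf o}_{\mathsf c/\mathsf r}$, where $*$ is any $\mathsf c$. Boxed entries are proved here. The others are due to \citet[Tables~3 and~4]{Source}. $^\dagger$Rooted queries are $\FOL$-rewritable.}\label{tab}
\end{table}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every entry of Table~\ref{tab} holds and is tight, in the following sense. An entry $\FOL$, $\FOE$ or $\FOR$ means that all OMQs of the class are rewritable into that language. For $\FOE$, some OMQ of the class is not $\FOL$-rewritable, and for $\FOR$, some is $\NCo$-hard. The entries \coNP{} and \PSpace{} denote completeness for data complexity. The entry `undec.' means that answering some fixed OMQ is undecidable. In the last column, upper bounds hold for all positive queries and lower bounds hold already for CQs.
\end{theorem}

Call $D\subseteq\Z$ \emph{ultimately periodic} if there are $s,p\ge1$ such that $n\in D\Leftrightarrow n+p\in D$ for $n\ge s$, and $n\in D\Leftrightarrow n-p\in D$ for $n\le-s$. Call it \emph{ultimately constant} if one can take $p=1$. The relation $t-t'\in D$ is definable over $\SA$ in $\FOE$ in the first case, and in $\FOL$ in the second. The ultimately periodic sets are the rational subsets of $(\Z,+)$, so they are closed under finite unions, sums and Kleene star.

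We need three standard facts about monadic second-order logic (MSO); see \citet{Buchi}, \citet{Shelah} and \citet{Thomas}. Tuples of subsets of $\Z$, such as beams and rods, are regarded as $\Z$-words.
\begin{description}
\item[(M1)] The subsets of $\Z$ that are MSO-definable in $(\Z,<,0)$ are ultimately periodic. For ultimately periodic $D$, the relation $t-t'\in D$ is MSO-definable.
\item[(M2)] Given finitely many MSO-sentences, the left- and right-infinite words fall into finitely many \emph{types} with the following property. The truth of each sentence in a $\Z$-word $\alpha w\beta$, with $w$ finite, depends only on $w$ and the types of $\alpha$ and $\beta$. For fixed types, it is a regular property of $w$.
\item[(M3)] If $\Z$ is folded onto $\mathbb N$ by pairing positions $n$ and $-n-1$, then every MSO-sentence becomes equivalent to a B\"uchi automaton.
\end{description}

\section{Consistency of Knowledge Bases with Non-Horn Role Inclusions}\label{sec:cons}

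\subsection{Role Inclusions with Boxes}

An RI saying that a role holds at some time forces two objects to agree on a time point. We use this to pass the values of counters from one object to the next.

\begin{theorem}\label{thm:minsky}
Each of $\DL^\Box_{\core/\krom}$ and $\DL^\Box_{\core/\gbool}$ contains an ontology $\TO$ such that it is undecidable whether a given ABox is consistent with $\TO$. Hence answering $(\TO,A)$ and $(\TO,P)$, for fresh names $A$ and $P$, is undecidable.
\end{theorem}

\begin{proof}
Fix a deterministic two-counter machine for which it is undecidable, given $c\ge0$, whether it reaches its halting state $q_h$ from the configuration $(q_0,c,0)$ \citep{Minsky}. Every state $q\ne q_h$ tests a counter $i_q\in\{1,2\}$ and has two transitions: $(q,0)$ is taken if that counter is zero, and $(q,1)$ otherwise. A transition $\tau$ leads to a state $q_\tau$ and adds $d^j_\tau\in\{-1,0,1\}$ to counter $j$. Counters never become negative. We add a counter $0$ with constant value $c_0=0$, and put $d^0_\tau=0$.

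The CIs are as follows, for all states $q$, transitions $\tau=(q,e)$ and $j\in\{0,1,2\}$:
\begin{align}
&Z_q\sqsubseteq C_0,\qquad C_j\sqsubseteq\BF\bar C_j,\qquad C_j\sqcap\bar C_j\sqsubseteq\bot,\qquad Z_{q_h}\sqsubseteq\bot,\label{m1}\\
&Z_q\sqsubseteq\BP V_\tau,\qquad Z_q\sqsubseteq\BF V_\tau,\qquad C_{i_q}\sqsubseteq V_{(q,0)},\qquad C_{i_q}\sqsubseteq\BP V_{(q,1)},\label{m2}\\
&\BF\BP V_\tau\sqsubseteq\exists S_\tau,\qquad \exists R^j_\tau\sqsubseteq C_j,\qquad \exists (W^j_\tau)^-\sqsubseteq C_j,\qquad\exists(W^0_\tau)^-\sqsubseteq Z_{q_\tau}.\label{m3}
\end{align}
For each $\tau$ and $j$, write $R,W,N,d$ for $R^j_\tau,W^j_\tau,N^j_\tau,d^j_\tau$. We take the RI $N\sqcap W\sqsubseteq\bot$ and the RIs
\begin{equation}\label{m4}
R\sqsubseteq\vartheta\quad\text{for all }\vartheta\text{ in }
\begin{cases}
\{\BP\BP N,\ N,\ \BF N\}&\text{if }d=-1,\\
\{\BP N,\ \BF N\}&\text{if }d=0,\\
\{\BP N,\ N,\ \BF\BF N\}&\text{if }d=1.
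\end{cases}
\end{equation}
They say exactly that $R$ at time $n$ implies $N$ at all times other than $n+d$. Finally, for $X\in\{R,W\}$, we take
\begin{equation}\label{m5}
S_\tau\sqcap\BF\BP\bar X\sqsubseteq\bot,\qquad\top\sqsubseteq X\sqcup\bar X.
\end{equation}
In the $\gbool$ case, the second RI is replaced by $S_\tau\sqsubseteq\BF\BP G$ and $G\sqsubseteq X\sqcup\bar X$. In both cases, a pair that is ever in $S_\tau$ is in $X$ at some time.

Say that an object \emph{represents} $(q,c_1,c_2)$ if it is in $Z_q$ at time $0$ and in $C_j$ at time $c_j$, for all $j$. Let $\A=\{Z_{q_0}(a,0),\,C_1(a,c),\,C_2(a,0)\}$. We claim that $\A$ is consistent with $\TO$ iff the machine does not halt.

Suppose that $u$ represents $(q,c_1,c_2)$ in a model. Then $q\ne q_h$, and we let $\tau$ be the transition that the machine takes. By \eqref{m2}, $u$ is in $V_\tau$ at all times other than $0$. It is also in $V_\tau$ at $0$, because $c_{i_q}=0$ if $\tau=(q,0)$ and $c_{i_q}>0$ if $\tau=(q,1)$. So $u$ has an $S_\tau$-successor $v$. For each $j$, the pair $(u,v)$ is in $R^j_\tau$ at some time. This time is $c_j$, since by \eqref{m1} the object $u$ is in $C_j$ only once. The pair is also in $W^j_\tau$ at some time, which by \eqref{m4} and $N\sqcap W\sqsubseteq\bot$ is $c_j+d^j_\tau$. By \eqref{m3}, $v$ represents the next configuration. Thus every configuration of the run is represented, and none of them has state $q_h$.

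Conversely, suppose that the run is infinite. Take an object $u_k$ for its $k$th configuration $(q,c_1,c_2)$, with $u_0=a$. Put $u_k$ in $Z_q$ only at $0$, in $C_j$ only at $c_j$, and in $\bar C_j$ after $c_j$. Interpret the $V_\tau$ minimally subject to \eqref{m2}. Then $u_k$ is in $V_\tau$ at all times iff $\tau$ is the transition taken at step $k$. For this $\tau$, put $(u_k,u_{k+1})$ in $S_\tau$ at all times, in $R^j_\tau$ at $c_j$, in $W^j_\tau$ at $c_j+d^j_\tau$, and in $N^j_\tau$ at all times except $c_j+d^j_\tau$. Let each $\bar X$ be the complement of $X$, and let $G$ be universal. This interpretation satisfies $\A$ and all the inclusions.
\end{proof}

\subsection{Role Inclusions with Next-Time Operators}

Without boxes, every instance of a Krom inclusion is a propositional clause with at most two literals. We call such clauses \emph{binary}.

\begin{lemma}\label{lem:helly}
Let $\Sigma$ be a set of binary clauses and $U$ a set of literals. If $\Sigma\cup U'$ is satisfiable for all $U'\subseteq U$ with $|U'|\le2$, then $\Sigma\cup U$ is satisfiable.
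\end{lemma}

\begin{proof}
By compactness, we may assume that $U$ is finite. We use induction on $|U|\ge3$. Pick three literals of $U$. For each of them, take an assignment satisfying $\Sigma$ and the rest of $U$. The pointwise majority of the three assignments satisfies $U$. It also satisfies every clause of $\Sigma$, since one literal of the clause is true in at least two of the assignments.
\end{proof}

Let $\TO$ be a $\DL^\nx_{\bool/\krom}$ ontology. Its rods are the satisfying assignments of a set of binary clauses in the variables $(S,n)$. In this subsection, $\A$ may be infinite as long as $\ind(\A)$ is finite. Given sets $G$ and $H$ of pairs $(S,n)$, call a beam $\beam$ \emph{good} if
\begin{description}
\item[(g1)] $G\subseteq\out(\beam)\subseteq H$;
\item[(g2)] there is a rod $\rod$ with $\rod=\rod^-\subseteq\out(\beam)$;
\item[(g3)] for each $(S,n)\in\out(\beam)$, there is a rod $\rod$ with $(S,n)\in\rod\subseteq\out(\beam)$.
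\end{description}

\begin{lemma}\label{lem:global}
$\A$ is consistent with $\TO$ iff there are $G$ and $H$ such that
\begin{description}
\item[(c1)] whenever every rod contains $(S,n)$ or $(T,m)$, we have $(S,n)\in G$ or $(T^-,m)\in G$;
\item[(c2)] for each $(S,n)\in H$, some good beam $\beam$ has $(S^-,n)\in\out(\beam)$;
\item[(c3)] for each $a\in\ind(\A)$, there are a good beam $\beam_a\supseteq\A_a$ and a rod $\rod=\rod^-$ with $\A_{a,a}\subseteq\rod\subseteq\out(\beam_a)$;
\item[(c4)] for all distinct $a,b\in\ind(\A)$, some rod contains $\A_{a,b}$.
\end{description}
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Take a model. Put $(S,n)$ in $G$ if all objects are in $\exists S$ at time $n$, and in $H$ if some object is. The beams of all objects are good, and (c2)--(c4) are immediate. For (c1), suppose that $u$ is not in $\exists S$ at $n$ and $v$ is not in $\exists T^-$ at $m$. Then the rod of $(u,v)$ contains neither $(S,n)$ nor $(T,m)$.

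$(\Leftarrow)$ Start with the individuals $a$ and their beams $\beam_a$. Recursively, for every object $u$ and every $(S,n)\in\out(\beam_u)$, add a new object $uS^n$ with a beam provided by (c2). Choose the rods $\rod_{u,u}$ by (c3) for individuals and by (g2) for the other objects.

For $u\ne v$, define $X_{u,v}$ to be $\A_{u,v}$ if both are individuals, $\{(S,n)\}$ if $v=uS^n$, $\{(S^-,n)\}$ if $u=vS^n$, and $\emptyset$ otherwise. In all cases, $X_{u,v}\subseteq\out(\beam_u)\cap\out(\beam_v)^-$. We claim that there is a rod $\rod$ with
\[
X_{u,v}\ \subseteq\ \rod\ \subseteq\ \out(\beam_u)\cap\out(\beam_v)^-.
\]
This requirement is a set of literals of three kinds: \emph{positive} ones from $X_{u,v}$, \emph{$u$-negative} ones for the pairs outside $\out(\beam_u)$, and \emph{$v$-negative} ones for the pairs outside $\out(\beam_v)^-$. Rods exist by (g2), so by Lemma~\ref{lem:helly} it suffices to satisfy any two of these literals, not necessarily distinct.
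\begin{itemize}
\item[--] Two positive literals are satisfied by a rod from (c4) or (g3).
\item[--] Two $u$-negative literals are satisfied by a rod from (g2) for $\beam_u$. A positive and a $u$-negative literal are satisfied by a rod from (g3) for $\beam_u$.
\item[--] The same two cases for $v$ are covered by the inverses of the corresponding rods for $\beam_v$.
\item[--] Suppose $(S,n)\notin\out(\beam_u)$ and $(T^-,m)\notin\out(\beam_v)$. By (g1), neither pair is in $G$. By (c1), some rod omits both $(S,n)$ and $(T,m)$.
\end{itemize}
This proves the claim. For each unordered pair, choose such a rod $\rod_{u,v}$ and put $\rod_{v,u}=\rod_{u,v}^-$. Then \eqref{eq:assemble} holds, and the resulting model of $\TO$ satisfies $\A$.
\end{proof}

Being a beam and being a rod are MSO-properties of $\Z$-words. So (c1), (c2), and each instance of (c3) and (c4), are given by MSO-formulas that depend only on $\TO$. For Krom CIs, consistency has a simpler description.

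\begin{lemma}\label{lem:two}
If $\TO$ is a $\DL^\nx_{\krom/\krom}$ ontology, then $\A$ is consistent with $\TO$ iff every subset of $\A$ with at most two assertions is.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of all words $aS_1^{n_1}\cdots S_l^{n_l}$ with $a\in\ind(\A)$ and $l\ge0$. Take propositional variables $B(u,n)$ and $P(u,v,n)$ for $u,v\in\Delta$ and $n\in\Z$. Let $\Sigma$ consist of all instances of the inclusions of $\TO$ and all clauses
\[
S(u,v,n)\to(\exists S)(u,n),\qquad(\exists S)(u,n)\to S(u,uS^n,n).
\]
All these clauses are binary. For $\A'\subseteq\A$, an assignment satisfying $\Sigma\cup\A'$ defines a model of $(\TO,\A')$ on $\Delta$. Conversely, let $\I$ be a model of $(\TO,\A')$. Put $h(a)=a^\I$, and let $h(uS^n)$ be an $S$-successor of $h(u)$ at time $n$ if there is one, and any object otherwise. Pulling $\I$ back along $h$ gives an assignment satisfying $\Sigma\cup\A'$. Now apply Lemma~\ref{lem:helly} with $U=\A$.
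\end{proof}

\section{Rewriting OMAQs with Krom Role Inclusions}\label{sec:krom}

We first reduce OMAQs and role OMPIQs to consistency. Let $\TO'$ extend $\TO$ with $B\sqcap\bar B\sqsubseteq\bot$ and $S\sqcap\bar S\sqsubseteq\bot$, for all basic concepts $B$ and roles $S$ of $\TO$. Here the $\bar B$ and $\bar P$ are fresh names, and $\overline{P^-}=\bar P^-$.

The only \emph{denial} of a candidate answer $(a,\ell)$ to $(\TO,B)$ is the set $\{\bar B(a,\ell)\}$. A \emph{denial} of a candidate answer $(a,b,\ell)$ to $(\TO,\varrho)$ is any set $Y$, possibly infinite, of assertions $\bar S(a,b,n)$ such that $\varrho$ is false at $\ell$ under the valuation $\{(S,n)\mid\bar S(a,b,n)\notin Y\}$. Then
\begin{equation}\label{eq:denial}
\text{a candidate is not a certain answer iff $\A\cup Y$ is consistent with $\TO'$ for some denial $Y$.}
\end{equation}
For the forward direction, take a countermodel and interpret the barred names as complements. The converse holds because the query is monotone. If $\varrho$ is a role $S$, it is enough to consider $Y=\{\bar S(a,b,\ell)\}$.

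\begin{theorem}\label{thm:krom}
$(i)$ All $\DL^\nx_{\krom/\krom}$ OMAQs are $\FOE$-rewritable.

$(ii)$ All $\DL^\nx_{\krom/\krom}$ role OMPIQs are $\FOR$-rewritable, and some $\DL^\nx_{\core/\krom}$ role OMPIQ is $\NCo$-hard.

$(iii)$ Answering $\DL^\nx_{\bool/\krom}$ OMAQs and role OMPIQs is in \coNP{} for data complexity. Some $\DL^\nx_{\horn/\krom}$ OMAQs $(\TO,A)$ and $(\TO,P)$ are \coNP-hard.
\end{theorem}

\begin{proof}
$(i)$ Say that two assertions, possibly equal, \emph{clash} if together they are inconsistent with $\TO'$. Their \emph{pattern} consists of their predicates and the equalities among their individuals. There are finitely many patterns. Whether two assertions clash depends only on their pattern and the difference of their timestamps. For a fixed pattern, the set $D$ of differences that give a clash is MSO-definable by Lemma~\ref{lem:global}, and so is ultimately periodic by (M1).

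By \eqref{eq:denial} and Lemma~\ref{lem:two}, a candidate is a certain answer iff two assertions of $\A\cup Y$ clash, where $Y$ is its one-element denial. This is expressed by a finite disjunction over patterns. In each disjunct, each of the two assertions is either an existentially quantified data atom or the denial. The disjunct states the equalities and inequalities of the pattern, and $t-t'\in D$. This is an $\FOE$-formula.

$(ii)$ As in $(i)$, an $\FOE$-sentence expresses that $\A$ is inconsistent. So let $\A$ be consistent, and let $(a,b,\ell)$ be a candidate. The \emph{kind} of an assertion consists of its predicate and the equalities among its individuals, $a$ and $b$. Let $w$ be the word indexed by $\tem(\A)$ whose letter at $n$ records the kinds of the assertions with timestamp $n$, whether $n=\ell$, and whether $a=b$. The alphabet is fixed, and the letters are first-order definable in $\SA$ from $a$, $b$ and $\ell$.

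By \eqref{eq:denial} and Lemma~\ref{lem:two}, the candidate is not an answer iff it has a denial whose members clash neither with each other nor with an assertion of $\A$. By (M1), this is an MSO-property of $w$ padded with blanks on both sides. By (M2), it is a regular property of $w$. So it can be expressed in $\FOR$.

For hardness, take a deterministic automaton with initial state $0$, transition function $\delta$ and an $\NCo$-complete language \citep{Barrington}. Use the RIs $\top\sqsubseteq Q_j\sqcup\bar Q_j$, for all states $j$, and the query
\[
\varrho=\bigsqcup_{j\text{ final}}Q_j\ \sqcup\ \Diamond_P\bigsqcup_{j,e}\bigl(Q_j\sqcap\NF(L_e\sqcap\bar Q_{\delta(j,e)})\bigr).
\]
Encode a word $e_1\cdots e_m$ by $Q_0(a,b,0)$ and $L_{e_i}(a,b,i)$, for $1\le i\le m$. If the $\Diamond_P$-disjunct is false for $(a,b)$ at $m$ in a model, then by induction $Q_j(a,b,i)$ holds for the state $j$ reached after $i$ letters. So $(a,b,m)$ is a certain answer if the word is accepted. If the word is rejected, we obtain a countermodel by interpreting the $Q_j$ according to the run and the $\bar Q_j$ as their complements.

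$(iii)$ By \eqref{eq:denial} and Lemma~\ref{lem:global}, a candidate is not an answer iff there is a $\Z$-word $\gamma$, encoding $G$, $H$ and $Y$, that satisfies $O(|\ind(\A)|^2)$ conditions. Each condition is an MSO-formula from a fixed finite list, applied to $\gamma$ and a word read off $\A$ and the candidate. The latter word is blank outside $\tem(\A)$. We guess the restriction of $\gamma$ to $\tem(\A)$, and the types of its two infinite tails paired with blanks. The possible types form a fixed finite set. By (M2), each condition can then be checked by a fixed finite automaton.

For hardness, we reduce CNF satisfiability to consistency. Take the inclusions
\[
\top\sqsubseteq T\sqcup F,\qquad\exists T\sqcap\exists F\sqsubseteq\bot,\qquad\exists T^-\sqcap\exists F^-\sqsubseteq\bot.
\]
If $(u,v)$ is in $T$ at time $n$, then every $(u,v')$ is in $T$ at $n$, and hence no $(u',v')$ is in $F$ at $n$. So at each time one of the roles $T$, $F$ is universal and the other is empty. We read this choice at time $i$ as the value of the variable $x_i$, for $1\le i\le m$. Add the CIs
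\[
\NP X\sqcap L_0\sqsubseteq X,\quad \NP X\sqcap L_+\sqcap\exists F\sqsubseteq X,\quad\NP X\sqcap L_-\sqcap\exists T\sqsubseteq X,\quad X\sqcap E\sqsubseteq\bot.
\]
For each clause $c$, which we assume is not a tautology, assert $X(c,0)$ and $E(c,m)$. For each $i$, assert $L_+(c,i)$, $L_-(c,i)$ or $L_0(c,i)$ according to whether $c$ contains $x_i$, $\neg x_i$ or neither. Then $X$ is forced on $c$ at time $m$ exactly when all literals of $c$ are false. Hence the ABox is consistent iff the formula is satisfiable.
\end{proof}

\section{Rewriting Positive Queries with Horn Ontologies}\label{sec:horn}

We begin with an example showing that the target language sometimes has to change.

\begin{example}\label{ex:parity}
Consider the CQ $\varphi(t)=\exists y,z\,K(y,z,t)$ and the ontology with no RIs and the CIs
\[
\exists K^-\sqsubseteq\BP V,\qquad\exists K^-\sqsubseteq\BF\BF Y,\qquad\BP\BP\BP V\sqcap Y\sqsubseteq\exists K.
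\]
For an object that is in $\exists K^-$ just at time $n$, we derive $\BP\BP\BP V$ exactly at the times $\le n+2$, and $Y$ exactly at the times $\ge n+2$. So it needs a $K$-successor just at $n+2$. Over the ABox $\{K(a,b,0),A(a,m)\}$, this gives a chain of objects with $K$-edges at times $0,2,4,\dots$. Hence $m$ is a certain answer iff it is even, and the OMQ is not $\FOL$-rewritable \citep{Libkin}. In contrast, all OMPIQs with this ontology are $\FOL$-rewritable.
\end{example}

\subsection{Canonical Models}

Fix a Horn ontology $\TO=\T\cup\R$, and define
\[
D_{S,S'}=\{k\in\Z\mid\R\models S\sqsubseteq\nx^kS'\},\qquad D_{S,B}=\{k\in\Z\mid\TO\models\exists S^-\sqsubseteq\nx^kB\}.
\]
A \emph{homomorphism} is a map on objects that preserves concept and role names at every time. Positive queries are preserved under homomorphisms. The next proposition collects what we need from \citet[Section~6.1, Theorem~33, and Lemmas~6, 35 and~38]{Source}.

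\begin{proposition}\label{prop:can}
There are $s,p\ge1$ such that, for every ABox $\A$ consistent with $\TO$, the canonical model $\C$ of $(\TO,\A)$ has the following properties.
\begin{itemize}
\item[$(a)$] It is a model of $(\TO,\A)$, and it maps into every such model by a homomorphism that respects the individual names.
\item[$(b)$] Its objects are the individuals of $\A$ and the words $wS^n$ such that the object $w$ is in $\exists S$ at time $n$. Roles hold only between individuals, and between $w$ and $wS^n$. At time $m$, the pair $(w,wS^n)$ is in $S'$ iff $m-n\in D_{S,S'}$, and $wS^n$ is in $B$ iff $m-n\in D_{S,B}$.
\item[$(c)$] For $a,b\in\ind(\A)$, the truth values of $B(a,n)$ and $S(a,b,n)$ do not change when $n\ge\max\A+s$ is increased by $p$, or when $n\le\min\A-s$ is decreased by $p$.
\end{itemize}
\end{proposition}

By $(a)$, the certain answers to a positive query over a consistent ABox are its answers in $\C$. Call $(S,n)$ the \emph{label} of $wS^n$. Let $D^*_{S,S'}$ be the union of the sums
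\[
D_{S_1,\exists S_2}+\dots+D_{S_{l-1},\exists S_l}
\]
over all sequences $S=S_1,\dots,S_l=S'$ with $l\ge1$, where the empty sum is $\{0\}$. By $(b)$, a label $(S',n')$ occurs in $\C$ iff
\begin{equation}\label{eq:label}
\text{there are $a\in\ind(\A)$, $S$ and $n$ such that $a$ is in $\exists S$ at time $n$ and $n'-n\in D^*_{S,S'}$.}
\end{equation}

\begin{lemma}\label{lem:D}
$(i)$ The sets $D_{S,S'}$, $D_{S,B}$ and $D^*_{S,S'}$ are ultimately periodic.

$(ii)$ If $\mathsf o=\Box$ and $\mathsf r\in\{\core,\hornp\}$, then $D_{S,S'}$ and $D_{S,B}$ are ultimately constant.

$(iii)$ If, in addition, $\mathsf c=\core$, then $D^*_{S,S'}$ is ultimately constant too.
\end{lemma}

\begin{proof}
$(i)$ Let $\A_0=\{S(a,b,0)\}$. Then $k\in D_{S,B}$ iff $(\TO,\A_0)$ entails $B(b,k)$, and $k\in D_{S,S'}$ iff $(\R,\A_0)$ entails $S'(a,b,k)$. Such a set is $\Z$ if the knowledge base is inconsistent, and is ultimately periodic by Proposition~\ref{prop:can} otherwise. By Kleene's state elimination, $D^*_{S,S'}$ is obtained from these sets and $\{0\}$ by finitely many unions, sums and stars.

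$(ii)$ The OMAQs $(\TO,B)$ and $(\R,S')$ are $\FOL$-rewritable \citep[Theorem~30]{Source}. Add to $\A_0$ an irrelevant assertion about $a$ with timestamp $k>0$. A fixed $\FOL$-formula cannot distinguish sufficiently long finite linear orders. So the value of a rewriting at the last time point is the same for all large $k$. Negative $k$ are treated in the same way, after shifting the ABox.

$(iii)$ Call $X\subseteq\Z$ \emph{monotone} if, with each $n\ne0$, it contains all $k\ge n$ or all $k\le n$. A monotone set is ultimately constant. Monotone sets are closed under arbitrary unions. They are also closed under sums, because a non-zero sum has a non-zero summand. It therefore suffices to show that the sets $D_{S,B}$ are monotone. The sets $D_{S,S'}$ are monotone by Lemma~29 of \citet{Source}.

If $S$ is inconsistent with $\TO$, then $D_{S,B}=\Z$. Otherwise, for each temporalised concept $C$, let $X_C$ be the set of times at which $C$ holds for an object with label $(S,0)$. By the rules that build the canonical model, the $X_C$ are the least sets such that
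\begin{gather*}
D_{S,T}\subseteq X_{\exists T^-},\qquad X_{\exists T}+D_{T,T'}\subseteq X_{\exists T'},\qquad X_C\subseteq X_{C'}\ \text{ for }C\sqsubseteq C'\text{ in }\T,\\
X_{\BF C}+\{1,2,\dots\}\subseteq X_C,\qquad\{n\mid m\in X_C\text{ for all }m>n\}\subseteq X_{\BF C},
\end{gather*}
and the mirror images of the last two conditions hold for $\BP$. Here $X_\top=\Z$, and the first two conditions account for the edges to the parent and to the children. Every left-hand side is monotone whenever the sets $X_C$ are. By transfinite induction, the least solution consists of monotone sets. Finally, $D_{S,B}=X_B$.
\end{proof}

\subsection{Bounding the Depth}

By Proposition~\ref{prop:can}~$(b)$, the part of $\C$ formed by an object $wS^n$ and its descendants depends, up to isomorphism, only on the label $(S,n)$. For each label that occurs in $\C$, take a copy of this tree whose objects are words of the form $S^nS_1^{n_1}\cdots S_l^{n_l}$. Let $\F$ be the disjoint union of $\C$ and these copies. The individuals and the roots of the copies have \emph{depth} $0$. Let $\C_d$ and $\F_d$ be the restrictions of $\C$ and $\F$ to depth at most $d$.

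\begin{lemma}\label{lem:depth}
For every positive query $\varphi$, there is $d$, independent of $\A$, such that $\C\models\varphi(\bar a,\bar n)$ iff $\F_d\models\varphi(\bar a,\bar n)$, for all tuples $\bar a$ in $\ind(\A)$ and $\bar n$ in $\Z$. If $\varphi$ is rooted, the same holds with $\C_d$ in place of $\F_d$.
\end{lemma}

\begin{proof}
Let $\varphi$ have $K$ object quantifiers. If $\varphi$ is rooted, each quantifier increases the depth by at most one, so $\C_K$ suffices.

In general, $\F_d$ maps homomorphically to $\C$ fixing the individuals, which gives the implication from right to left. For the converse, we use the usual locality argument \citep{Libkin}. Put $r_0=0$, $r_{k+1}=3r_k+1$ and $d=2r_K$. Make $\C$ into a graph by joining parents to children and any two individuals to each other. Let $N_r(\bar u)$ be the restriction of $\C$ to the objects within distance $r$ of $\bar u$.

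For every $v$ and $r\le r_K$, there is a homomorphism from $N_r(v)$ to $\F_d$. If $v$ has depth at most $r$, take the identity. Otherwise, the $r$th ancestor $w$ of $v$ has a label, and $N_r(v)$ lies within $2r$ levels of the tree rooted at $w$. So we can map it into the copy of that tree.

We now prove the following by induction on a subformula $\psi$ with at most $k\le K$ object quantifiers:
\begin{quote}
if $h\colon N_{r_k}(\bar u)\to\F_d$ is a homomorphism and $\C\models\psi(\bar u,\bar n)$, then $\F_d\models\psi(h(\bar u),\bar n)$.
\end{quote}
Atoms, $\wedge$ and $\vee$ are immediate. So are both time quantifiers, because $h$ does not depend on time. Let $\psi=\exists y\,\psi'$, let $v$ be a witness, and put $r=r_{k-1}$. If $v$ is within distance $2r+1$ of $\bar u$, then $N_r(\bar u,v)$ is contained in $N_{r_k}(\bar u)$, and we restrict $h$. Otherwise, $N_r(\bar u)$ and $N_r(v)$ are disjoint and no edge joins them. We then combine the restriction of $h$ to the former with any homomorphism from the latter. In both cases, the induction hypothesis applies to $\psi'$.

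To finish, take $\psi=\varphi$ and let $h$ be the identity on $N_{r_K}(\bar a)$.
\end{proof}

Let $\CA$ be the structure with sorts $\ind(\A)$ and $\Z$ in which the atoms $B(x,t)$ and $P(x,y,t)$ are interpreted as in $\C$. Its other atoms are $x=y$ and $t-t'\in D$, for ultimately periodic $D$. Equality and order on time points are the cases $D=\{0\}$ and $D=\{1,2,\dots\}$.

\begin{lemma}\label{lem:interpret}
For every positive query $\varphi$, there is a first-order formula $\psi$, independent of $\A$, such that $\C\models\varphi(\bar a,\bar n)$ iff $\CA\models\psi(\bar a,\bar n)$. Apart from equality and order, $\psi$ uses only the sets $D_{S,S'}$, $D_{S,B}$ and $D^*_{S,S'}$. If $\varphi$ is rooted, the sets $D^*_{S,S'}$ are not needed.
\end{lemma}

\begin{proof}
We interpret $\F_d$ in $\CA$. The \emph{shape} of a word is its sequence of roles, together with a flag saying whether it begins with an individual. Its \emph{coordinates} are its time superscripts and its individual, if any. The objects of $\F_d$ have finitely many shapes.

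A word of one of these shapes is an object iff it meets three conditions. Consecutive letters $S^nT^m$ must satisfy $m-n\in D_{S,\exists T}$. A prefix $aS^n$ must satisfy $(\exists S)(a,n)$. If the word does not begin with an individual, its first label must satisfy \eqref{eq:label}. These are first-order conditions on the coordinates.

For fixed shapes, the atoms of $\varphi$ are also first-order conditions on the coordinates. Two objects are equal iff their shapes and coordinates agree. Atoms about individuals are atoms of $\CA$. Any other role atom requires one word to extend the other by one letter. The truth of such an atom, and of a concept atom about a labelled object, is given by Proposition~\ref{prop:can}~$(b)$.

We obtain $\psi$ by replacing each object quantifier with a disjunction over shapes, followed by quantifiers over the coordinates of objects of that shape. It is correct by Lemma~\ref{lem:depth}. For rooted $\varphi$, we interpret only $\C_d$, so \eqref{eq:label} is not used.
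\end{proof}

\subsection{Restricting Time to the Active Domain}

\begin{lemma}\label{lem:tails}
Let $\lang$ be $\FOL$, $\FOE$ or $\FOR$, and let $\psi$ be a first-order formula over $\CA$. Suppose that all OMPIQs $(\TO,\nx^kB)$ and $(\TO,\nx^kP)$ are $\lang$-rewritable. If $\lang=\FOL$, suppose also that all sets $D$ in $\psi$ are ultimately constant. Then there is an $\lang$-formula $Q$ such that $\CA\models\psi(\bar a,\bar\ell)$ iff $\SA\models Q(\bar a,\bar\ell)$, for all consistent $\A$, all $\bar a$ in $\ind(\A)$ and all $\bar\ell$ in $\tem(\A)$.
\end{lemma}

\begin{proof}
Write $\psi$ using $\neg$, $\wedge$ and $\exists$. Choose $s$ and $p$ that work both for Proposition~\ref{prop:can}~$(c)$ and for all sets $D$ in $\psi$. For a tuple $\bar n$ and an integer $g$, let $\bar n^g$ be the result of adding $p$ to all entries greater than $g$. Call $g$ an \emph{$N$-gap} of $\bar n$ if $g\ge\max\A$ and no entry of $\bar n$ lies in $(g,g+N]$.

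\smallskip\noindent\textsc{Claim.}
For each subformula $\chi$, there is $N_\chi$, independent of $\A$, such that $\chi(\bar a,\bar n)$ and $\chi(\bar a,\bar n^g)$ have the same truth value whenever $g$ is an $N_\chi$-gap of $\bar n$.

\smallskip
For atoms take $N_\chi=s$, and for Boolean connectives take the maximum. Object quantifiers need no change. Let $\chi=\exists t\,\chi'$, and put $N=N_{\chi'}$ and $N_\chi=2N+p$.

Suppose $\chi'(\bar a,\bar n,m)$ holds. The interval $(g,g+N_\chi]$ has a subinterval $(g',g'+N]$ that omits $m$. Then $g'$ is an $N$-gap of $(\bar n,m)$, and $\bar n^{g'}=\bar n^g$. So $\chi(\bar a,\bar n^g)$ holds by the induction hypothesis.

Conversely, suppose $\chi'(\bar a,\bar n^g,m')$ holds. The interval $(g,g+2N+2p]$ has a subinterval $(g',g'+N+p]$ that omits $m'$. Put $m=m'$ if $m'\le g'$, and $m=m'-p$ otherwise. Then $g'$ is an $N$-gap of $(\bar n,m)$, and $(\bar n,m)^{g'}=(\bar n^g,m')$. So $\chi(\bar a,\bar n)$ holds. This proves the claim.

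\smallskip
Now let $g$ be the maximum of $\max\A$ and the entries of $\bar n$. By the claim, a witness $m>g+N_\chi+p$ for $\exists t\,\chi(\bar a,\bar n,t)$ can be replaced by $m-p$. The past is symmetric. So if there is a witness, there is one within distance $N_\chi+p$ of the least interval containing $\tem(\A)$ and $\bar n$.

A \emph{placement} either lets a free time variable range over $\tem(\A)$, or fixes it to $\max\A+k$ or $\min\A-k$ for some $k\ge1$. By induction, we translate every subformula under every placement of its variables into $\lang$.
\begin{itemize}
\item[--] An atom $B(x,t)$ becomes a rewriting of $(\TO,B)$ if $t$ ranges over $\tem(\A)$. If $t$ is $\max\A+k$, it becomes a rewriting of $(\TO,\nx^kB)$ evaluated at $\max\A$. The past and role atoms are treated likewise.
\item[--] An atom $t-t'\in D$ becomes $t_1-t_1'\in D'$, where $D'$ is a shift of $D$ and each of $t_1,t_1'$ is a variable or an endpoint of $\tem(\A)$. This is expressible in $\lang$.
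\item[--] Boolean connectives, $x=y$ and object quantifiers are kept.
\item[--] For $\exists t\,\chi$, let $k_0$ be the largest offset in the placement, or $0$ if there is none. We take the disjunction of the formula in which $t$ is quantified over $\tem(\A)$ with the formulas in which $t$ is $\max\A+k$ or $\min\A-k$, for $1\le k\le k_0+N_\chi+p$.
\end{itemize}
The formula $Q$ is the translation of $\psi$ with all free time variables ranging over $\tem(\A)$.
\end{proof}

\begin{theorem}\label{thm:horn}
Let $\varphi$ be a positive query. The OMQ $(\TO,\varphi)$ is
\begin{itemize}
\item[$(i)$] $\FOL$-rewritable if $\TO$ is in $\DL^\Box_{\horn/\core}$ or $\DL^\Box_{\horn/\hornp}$, and either $\varphi$ is rooted or the CIs of $\TO$ are core;
\item[$(ii)$] $\FOE$-rewritable if $\TO$ is in $\DL^\Box_{\horn/\core}$, $\DL^\Box_{\horn/\hornp}$, $\DL^\Box_{\core/\horn}$ or $\DL^{\Box\nx}_{\core/\core}$;
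\item[$(iii)$] $\FOR$-rewritable if $\TO$ is in $\DL^{\Box\nx}_{\horn/\horn}$.
\end{itemize}
\end{theorem}

\begin{proof}
In each case, all OMPIQs with ontology $\TO$ are rewritable into the stated language $\lang$ \citep[Theorems~31 and~41]{Source}. Lemmas~\ref{lem:D}, \ref{lem:interpret} and~\ref{lem:tails} give an $\lang$-formula $Q$ that is correct on consistent ABoxes. Take an $\lang$-rewriting of $(\TO,A)$ for a fresh $A$, replace its $A$-atoms by `false', and quantify its variables existentially. The resulting sentence $Q_\bot$ holds exactly on the inconsistent ABoxes. So $Q\vee Q_\bot$ is a rewriting of $(\TO,\varphi)$.
\end{proof}

\section{OMPIQs and CQs with Disjunctive Ontologies}\label{sec:disj}

\subsection{Membership in \PSpace}

\begin{theorem}\label{thm:pspace}
Answering $\DL^{\Box\nx}_{\bool/\horn}$ concept OMPIQs is in \PSpace{} for data complexity.
\end{theorem}

\begin{proof}
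Fix $(\TO,\varkappa)$. The RIs are Horn with non-empty left-hand sides, so $\emptyset$ is a rod and rods are closed under intersections. Let $\rod[X]$ be the least rod containing $X$, which exists whenever some rod contains $X$. We abbreviate $\rod[\{(S,n)\}]$ to $\rod[S,n]$. Note that $\rod[X^-]=\rod[X]^-$. The \emph{rank} of a subconcept of $\varkappa$ is its nesting depth of existential restrictions. Let $d$ be the rank of $\varkappa$.

A \emph{profile} $\pi$ consists of a beam $\beam_\pi$ and a set $\pi(\lambda)\subseteq\Z$ for each subconcept $\lambda$ of $\varkappa$, subject to two conditions.
\begin{description}
\item[(p1)] We have $\pi(\top)=\Z$ and $\pi(A)=\{n\mid(A,n)\in\beam_\pi\}$. If $\lambda$ is formed by a Boolean or temporal operator, then $\pi(\lambda)$ is obtained by applying that operator to the sets of its arguments. The sets $\pi(\exists S.\mu)$ are unconstrained.
\item[(p2)] If $(S,n)\in\out(\beam_\pi)$, then $S$ is consistent with $\TO$ and $\rod[S,n]\subseteq\out(\beam_\pi)$.
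\end{description}
Write $\pi\to_{\rod}\pi'$ if $\rod\subseteq\out(\beam_\pi)$ and, for every subconcept $\exists S.\mu$,
\[
(S,n)\in\rod\ \text{ and }\ n\in\pi'(\mu)\quad\text{imply}\quad n\in\pi(\exists S.\mu).
\]
Say that $\rod$ \emph{links} $\pi$ to $\pi'$ if $\pi\to_{\rod}\pi'$ and $\pi'\to_{\rod^-}\pi$. Let $\Pi_0$ be the set of profiles with $\pi(\exists S.\mu)=\Z$ for all subconcepts $\exists S.\mu$. Let $\Pi_{k+1}$ be the set of profiles $\pi$ such that, for every $(S,n)\in\out(\beam_\pi)$, the rod $\rod[S,n]$ links $\pi$ to some profile in $\Pi_k$. By induction, each $\Pi_k$ is MSO-definable.

For an object $u$ in a model of $\TO$, let $\pi^k_u$ be the profile with the beam of $u$ that assigns to $\exists S.\mu$ its actual set of times if its rank is at most $k$, and $\Z$ otherwise. This profile is exact on all subconcepts of rank at most $k$. Consequently,
\begin{equation}\label{eq:link}
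\text{if $|k-k'|\le1$, then every rod contained in the rod of $(u,v)$ links $\pi^k_u$ to $\pi^{k'}_v$.}
\end{equation}
By induction on $k$, it follows that $\pi_u^k\in\Pi_k$.

We also have $\Pi_0\subseteq\Pi_1$. Indeed, let $\pi\in\Pi_0$ and $(S,n)\in\out(\beam_\pi)$. By (p2), some model of $\TO$ has an object $v$ in $\exists S^-$ at time $n$. By (p2) for both profiles, $\rod[S,n]$ links $\pi$ to $\pi^0_v$.

\smallskip\noindent\textsc{Claim.}
The pair $(a_0,\ell)$ is not a certain answer iff all $\rod[\A_{a,b}]$ exist and there are $\pi_a\in\Pi_d$, for $a\in\ind(\A)$, such that $\ell\notin\pi_{a_0}(\varkappa)$ and, for all $a$ and $b$, we have $\A_a\subseteq\beam_{\pi_a}$ and $\rod[\A_{a,b}]$ links $\pi_a$ to $\pi_b$.

\smallskip
Given a countermodel $\I$, take $\pi_a=\pi^d_{a^\I}$ and use \eqref{eq:link}. Conversely, suppose the $\pi_a$ are given. Recursively, give each object $u$ a child $uS^n$ for every $(S,n)\in\out(\beam_{\pi_u})$, with a profile to which $\rod[S,n]$ links $\pi_u$. As $\Pi_0\subseteq\Pi_1$, this can be done so that objects of depth $i$ have profiles in $\Pi_{\max(d-i,0)}$. Use the rods $\rod[\A_{a,b}]$ between individuals, $\rod[S,n]$ and its inverse between $u$ and $uS^n$, and $\emptyset$ elsewhere. Then \eqref{eq:assemble} holds, and we obtain a model of $(\TO,\A)$.

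In this model, if $u$ is in $\lambda$ at time $n$, then $n\in\pi_u(\lambda)$. This follows by induction on $\lambda$, using the links for existential restrictions and monotonicity for the other operators. So $a_0$ is not in $\varkappa$ at $\ell$, which proves the claim.

\smallskip
The claim imposes $O(|\ind(\A)|^2)$ conditions. Each is an MSO-formula from a fixed finite list, applied to at most two profiles and a word read off the input. By (M3), each condition is checked by a B\"uchi automaton of constant size, and a counter up to $\max\A$ supplies the input words. The product automaton has states and letters of polynomial length. Its non-emptiness is decided in nondeterministic polynomial space by guessing an accepting lasso. Savitch's theorem completes the proof.
\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $\mathsf o\in\{\Box,\nx\}$ and $\mathsf r\in\{\core,\hornp\}$.

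$(i)$ Some $\DL^{\mathsf o}_{\krom/\mathsf r}$ concept OMPIQ is \PSpace-hard for data complexity.

$(ii)$ Answering some $\DL^{\mathsf o}_{\core/\krom}$ concept OMPIQ is undecidable.

$(iii)$ In each of $\DL^{\mathsf o}_{\krom/\mathsf r}$ and $\DL^{\mathsf o}_{\core/\krom}$, answering some OMQ with a CQ is undecidable.
\end{theorem}

\begin{proof}
The only non-core CIs below have the form $\top\sqsubseteq A\sqcup\bar A$. For the fragment $\core/\krom$, we replace each of them by $\top\sqsubseteq P\sqcup\bar P$, $\exists P\sqsubseteq A$ and $\exists\bar P\sqsubseteq\bar A$, with fresh roles. These inclusions imply the CI. Any model of the CI with domain $\Delta$ satisfies them once we set $P=A\times\Delta$ and $\bar P=\bar A\times\Delta$. So certain answers are unaffected.

Let $M$ be a deterministic Turing machine with a two-way infinite tape. We code cell contents, including the head and state, by a finite set $\Gamma\subseteq\mathbb N$ in which $0$ is the blank. There is a function $f\colon\Gamma^3\to\Gamma$ such that the content $e^n_i$ of cell $i$ at step $n\ge0$ satisfies $e^{n+1}_i=f(e^n_{i-1},e^n_i,e^n_{i+1})$. The initial configuration occupies the cells $0\le i<m$. We may assume that there is a symbol $h$ that appears in cell $0$ at some step $n>0$ if $M$ accepts, and appears nowhere otherwise.

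Let $\odot$ be $\BF$ or $\NF$, according to $\mathsf o$. All three reductions use the inclusions
\[
N\sqsubseteq\odot N,\quad F\sqsubseteq\odot F,\quad E_S\sqsubseteq E,\quad E_S\sqsubseteq\exists G_S,\quad\exists G_S^-\sqsubseteq E_S,\quad G_S\sqsubseteq S\qquad(S\in\{N,N^-\}),
\]
where $N$ and $G_S$ are role names and $F$, $E$, $E_S$ are concept names. They also use the assertions $N(c_i,c_{i+1},0)$ for $-1\le i<m$, together with $E_{N^-}(c_{-1},0)$ and $E_N(c_m,0)$. In every model, the named cells extend to a sequence of objects $c_i$, $i\in\Z$, such that $(c_i,c_{i+1})$ is in $N$ at all times $n\ge0$, and $c_i$ is in $E$ at time $0$ for $i\notin[0,m)$. In the \emph{standard tape}, the $c_i$ are distinct, $N$ holds for exactly these pairs, and $E$, $E_S$, $G_S$ and $F$ hold only where required.

\smallskip
$(i)$ Let $M$ decide a \PSpace-complete language without leaving the cells $0\le i<m$. Add the CIs $E\sqsubseteq A_0$, $F\sqsubseteq A_0$ and $\top\sqsubseteq A_g\sqcup\bar A_g$, for $g\in\Gamma$. Add the assertions $A_{e^0_i}(c_i,0)$ and $U(c_0,c_i,0)$ for $0\le i<m$, together with $F(c_{-1},0)$ and $F(c_m,0)$. The query is $\varkappa=\exists U.(\varepsilon\sqcup\Diamond_F\varepsilon)$, where
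\[
\varepsilon=A_h\sqcup\bigsqcup_{g_1,g_2,g_3\in\Gamma}\bigl(\exists N^-.A_{g_1}\sqcap A_{g_2}\sqcap\exists N.A_{g_3}\sqcap\NF\bar A_{f(g_1,g_2,g_3)}\bigr).
\]
Suppose that $c_0$ is not in $\varkappa$ at time $0$ in some model. By induction on $n\ge0$, each $c_i$ with $-1\le i\le m$ is in $A_{e^n_i}$ at time $n$. Since $c_0$ is not in $A_h$ at any $n\ge0$, the machine does not accept. Conversely, suppose that $M$ does not accept. Take the standard tape, put $c_i$ in $A_g$ at time $n$ iff $n\ge0$ and $e^n_i=g$, and let $\bar A_g$ be the complement of $A_g$. Then $\varepsilon$ is empty at all times. So $(c_0,0)$ is a certain answer iff $M$ accepts.

\smallskip
$(ii)$ Let $M$ accept an undecidable language. In the construction for $(i)$, omit the $F$-assertions and add the Krom RI $\top\sqsubseteq U$. The same argument now applies to all cells $i\in\Z$.

\smallskip
$(iii)$ Again let $M$ accept an undecidable language. To avoid disjunction in the query, we treat symbols as time points and store $f$ in the ABox. Say that an object \emph{carries} $g$ at time $n$ if one of its $H$-successors at time $g$ is in $A$ at time $n$. To the common inclusions, add
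\[
\top\sqsubseteq A\sqcup\bar A,\quad\top\sqsubseteq\exists H,\quad\top\sqsubseteq\exists K,\quad F\sqsubseteq\bar A,\quad E\sqsubseteq\exists H_0,\quad H_0\sqsubseteq H,\quad\exists H_0^-\sqsubseteq A.
\]
If $\mathsf o=\nx$, add $\exists K^-\sqsubseteq\NF Y$. If $\mathsf o=\Box$, add $\exists K^-\sqsubseteq\BP V$ and $\BP\BP V\sqsubseteq Y$. In both cases, $\exists K^-$ at time $n$ implies $Y$ at $n+1$.

Add the assertions $H(c_i,d_i,e^0_i)$ and $A(d_i,0)$ for $0\le i<m$, together with $H(c_0,d,h)$ and $F(d,0)$. For each $\bar g=(g_1,g_2,g_3)\in\Gamma^3$, add an individual $w_{\bar g}$ with $X_j(w_{\bar g},g_j)$ for $j=1,2,3$, and $X_4(w_{\bar g},f(\bar g))$. The CQ $\varphi$ is the existential closure of
\begin{multline*}
N(x_1,x_2,t)\wedge N(x_2,x_3,t)\wedge K(x_2,z,t)\wedge t<t'\wedge Y(z,t')\wedge{}\\
\bigwedge_{j=1}^3\bigl(X_j(w,s_j)\wedge H(x_j,y_j,s_j)\wedge A(y_j,t)\bigr)\wedge X_4(w,s_4)\wedge H(x_2,y_4,s_4)\wedge\bar A(y_4,t').
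\end{multline*}

Consider a model in which $\varphi$ is false. Every $c_i$ carries $e^0_i$ at time $0$. Suppose that every $c_i$ carries $e^n_i$ at time $n$. Instantiating $\varphi$ with $t=n$ and $t'=n+1$, we see that no $H$-successor of $c_i$ at time $e^{n+1}_i$ is in $\bar A$ at $n+1$. At least one such successor exists, so $c_i$ carries $e^{n+1}_i$ at $n+1$. Moreover, $e^{n+1}_0\ne h$, because $d$ is in $\bar A$ at $n+1$. By induction, $M$ does not accept.

Conversely, suppose that $M$ does not accept. Extend the standard tape by the $w_{\bar g}$ and by objects $d_{i,g}$ and $k_n$, for $i,g,n\in\Z$. Interpret $d_i$ as $d_{i,e^0_i}$ and $d$ as $d_{0,h}$, and the remaining names as follows.
\begin{itemize}
\item[--] The only $H$-successor of $c_i$ at time $g$ is $d_{i,g}$. Objects other than cells have $H$-loops at all times. The role $H_0$ holds for $(c_i,d_{i,0})$ at time $0$, for $i\notin[0,m)$.
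\item[--] The concept $A$ holds exactly for $d_{i,e^n_i}$ at time $n$, for $i\in\Z$ and $n\ge0$. Its complement is $\bar A$.
\item[--] The only $K$-successor of any object at time $n$ is $k_n$. The concepts $V$ and $Y$ hold only for the $k_n$, at the times $<n$ and $\le n+1$, respectively.
\item[--] The $X_j$ hold only as asserted.
\end{itemize}
This is a model of the ontology and the ABox. In a match of $\varphi$, the objects $x_1,x_2,x_3$ would be consecutive cells $c_{i-1},c_i,c_{i+1}$, with $t\ge0$ and $t'=t+1$. The values $s_1,s_2,s_3$ would be their contents at step $t$. Then $s_4=e^{t+1}_i$, so $y_4$ would be in $A$, and not in $\bar A$, at time $t'$. Hence $\varphi$ is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Upper bounds pass to smaller fragments, and lower bounds pass to larger ones. The boxed rows with non-Horn RIs and boxes follow from Theorem~\ref{thm:minsky}. The rows with Krom RIs and $\mathsf o=\nx$ follow from Theorems~\ref{thm:krom} and~\ref{thm:lower}, where non-$\FOL$-rewritability is inherited from $\DL^\nx_{\core/\core}$. The boxed entries for Krom or Boolean CIs with Horn RIs follow from Theorems~\ref{thm:pspace} and~\ref{thm:lower}. For Horn ontologies, the upper bounds are given by Theorem~\ref{thm:horn}. The lower bounds are inherited from OMAQs, which are CQs, except for the entry marked $\dagger$, where we use Example~\ref{ex:parity}.
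\end{proof}

\section{Conclusions}

Table~\ref{tab} determines rewritability and data complexity for atomic, instance, conjunctive and positive queries across the hierarchy of \citet{Source}. For CQs and positive queries, the fragments fall into two groups: in the Horn ones all OMQs are $\FOR$-rewritable, and in each of the others some OMQ is undecidable. For atomic queries, Krom RIs preserve decidability exactly in the fragments without boxes. Several questions remain.
\begin{description}
\item[(succinctness)] We have not estimated the size of our rewritings or the combined complexity of answering positive queries. What are the optimal bounds?
\item[(rooted queries)] The CQ in Theorem~\ref{thm:lower}~$(iii)$ is not rooted. How far does Theorem~\ref{thm:pspace} extend from OMPIQs towards all rooted positive queries?
\item[(individual OMQs)] Our classification concerns whole fragments. Given one Horn OMQ with a positive query, can one decide which target language it needs?
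\end{description}

\end{document}
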